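\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\dK}{d_{\mathbb K}}
\newcommand{\n}{\overline n}
\newcommand{\m}{\overline m}
\newcommand{\w}{\overline w}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA}{Theorem~\ref{t:power}}
\newtheorem*{TB}{Theorem~\ref{t:general}}
\newtheorem*{TC}{Theorem~\ref{t:szlenk}}
\newtheorem*{TD}{Theorem~\ref{t:auc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
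\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Optimal embeddings into asymptotically convex spaces]{Optimal embeddings of Kalton's interlaced graphs and of $c_0$ into asymptotically convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how well separable metric spaces embed into dual spaces with a prescribed modulus of weak$^*$ asymptotic uniform convexity. For $1<q<\infty$, Kalton's interlaced graphs embed with compression $\rho$ into some $q$-AUC$^*$ dual if and only if $\int_1^\infty(\rho(t)/t)^q\,dt<\infty$. In that case every separable metric space embeds with compression $\rho$ into one explicit separable $q$-AUC$^*$ dual. For an arbitrary modulus we find, up to constants, the optimal expansion at every scale. In particular, $c_0$ embeds coarsely and uniformly into the dual of a space $X$ with Szlenk index $\omega$, and $\eps\,\Sz(X,\eps)$ can be made to grow arbitrarily slowly. For $q$-AUC targets the criterion becomes $\int_1^\infty(\rho(t)/t)^q\,dt/t<\infty$, so that a $1$-AUC space may fail property $\Q_p$ for every $p$.
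\end{abstract}

\maketitle

\section{Introduction}

By a theorem of I.~Aharoni \cite{Aharoni}, a Banach space that coarsely contains $c_0$ coarsely contains all separable metric spaces. N.~Kalton \cite{Kalton2007} discovered that no reflexive space is universal in this sense. The reason is a concentration phenomenon, property $\Q$, for Lipschitz maps on the interlaced graphs $([\N]^k,\dK)$ (definitions are collected in Section~\ref{s:prel}).

B.~M.~Braga, G.~Lancien, C.~Petitjean and A.~Proch\'azka \cite{BLPP} brought this method to dual spaces. Let $p$ and $q$ be conjugate exponents. They proved that a $q$-AUC$^*$ dual $X^*$ has property $\Q_p$: each $1$-Lipschitz map $f:[\N]^k\to X^*$ satisfies $\diam f([\M]^k)\le Ck^{1/p}$ for some infinite $\M\subset\N$ \cite[Theorem~3.3]{BLPP}. They also showed that equi-coarse Lipschitz embeddings of the graphs into $X^*$ force $\Sz(X)>\omega$ \cite[Theorem~4.3]{BLPP}, and they asked whether $c_0$ coarsely embeds into a separable dual. Further obstructions were found in \cite{JKS}. Recently B.~Sar\i\ \cite{Sari} answered the question by constructing a coarse Lipschitz embedding, and he showed that the optimal distortion is $2$. The predual of his space has Szlenk index $\omega^2$, the least value possible for an embedding of that kind.

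This says nothing about the duals to which the concentration theorem of \cite{BLPP} applies. For $p<\infty$, property $\Q_p$ only forces the compression of an embedding to be $O(t^{1/p})$. Moreover, the James spaces, which are used in \cite{BLPP} to show that the exponent in $\Q_p$ is sharp, do not contain the graphs equi-coarsely at all \cite{LPP}. We are led to two problems.

\begin{problem}\label{pb:1}
Does $c_0$ coarsely embed into the dual of a space with Szlenk index $\omega$? Which compression functions are possible for a given modulus of weak$^*$ asymptotic uniform convexity?
\end{problem}

\begin{problem}\label{pb:2}
What remains of these obstructions if the target is only assumed to be $q$-AUC?
\end{problem}

We solve both. Let $\rho:[1,\infty)\to[0,\infty)$ be nondecreasing. We say that a metric space $M$ \emph{embeds into a Banach space $Y$ with compression $\rho$} if there are $f:M\to Y$ and $C>0$ such that
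\[
\|f(x)-f(y)\|\le C(1+d(x,y))\quad\text{for all }x,y\in M,
\]
and $\|f(x)-f(y)\|\ge\rho(d(x,y))$ whenever $d(x,y)\ge1$. For a family of metric spaces we require a common constant $C$. Our first result gives the exact form of the obstruction of \cite{BLPP}, and shows that for the class of $q$-AUC$^*$ duals there is no other.

\begin{TA}
Let $1<q<\infty$. There is a separable $q$-AUC$^*$ dual space $Z_q$ such that the following are equivalent for every nondecreasing $\rho:[1,\infty)\to[0,\infty)$.
\begin{enumerate}[(i)]
\item $\int_1^\infty(\rho(t)/t)^q\,dt<\infty$.
\item The family $([\N]^k,\dK)_k$ embeds with compression $\rho$ into some $q$-AUC$^*$ dual space.
\item Every separable metric space embeds with compression $\rho$ into $Z_q$.
\end{enumerate}
\end{TA}

Thus the compression $t^{1/p}$ allowed by $\Q_p$ is never reached, and neither is $t^{1/p}(\log t)^{-1/q}$. On the other hand, $t^{1/p}(\log t)^{-\beta}$ is reached, for large $t$, whenever $\beta>1/q$.

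The power type hypothesis and the restriction to large distances can both be removed. We encode a modulus by a norm $N$ on $\R^2$ and call $X^*$ \emph{$N$-AUC$^*$} if $1+\overline\delta^*_X(t)\ge N(1,t)$ for all $t$. Up to a factor $2$ in the variable, every AUC$^*$ modulus arises in this way. To each gauge $\rho$ (a continuous, concave, nondecreasing function vanishing at $0$) we attach an explicit function $\rho^N$, see \eqref{e:rhoN}.

\begin{TB}
Let $N$ be an admissible norm on $\R^2$. There is a separable $N$-AUC$^*$ dual space $Z_N$ such that the following hold for every gauge $\rho$.
\begin{enumerate}[(i)]
\item If $X^*$ is $N$-AUC$^*$ and $F:c_0\to X^*$ satisfies $\rho_F\ge\rho$, then $\omega_F\ge\frac18N(0,1)\,\rho^N$.
\item Every separable metric space $M$ admits a map $F:M\to Z_N$ with $\rho_F\ge\rho$ and $\omega_F\le72\rho^N$.
\end{enumerate}
\end{TB}

Here $\rho_F$ and $\omega_F$ are the compression and expansion moduli of $F$. For instance, the snowflake $(c_0,\|\cdot\|^\alpha)$ Lipschitz embeds into some $q$-AUC$^*$ dual exactly when $\alpha<1/p$ (Corollary~\ref{c:snow}).

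If $X$ has summable Szlenk index, then $\Sz(X,\eps)=O(1/\eps)$ and $X^*$ has property $\Q$ \cite[Theorem~4.1]{BLPP}, so $X^*$ does not coarsely contain $c_0$. In contrast, every faster rate of growth is compatible with universality.

\begin{TC}
Let $\psi:(0,\infty)\to(0,\infty)$ satisfy $\lim_{\eps\to0}\psi(\eps)=\infty$. There is a Banach space $X$ with separable dual such that $\Sz(X,\eps)\le\psi(\eps)/\eps$ for all small $\eps$, and every separable metric space admits a map into $X^*$ which is both a coarse and a uniform embedding.
\end{TC}

Finally, without the weak$^*$ topology the answer is again given by an integral, but with respect to a different measure.

\begin{TD}
Let $1\le q<\infty$. There is a separable $q$-AUC space $Y_q$ such that the following are equivalent for every nondecreasing $\rho:[1,\infty)\to[0,\infty)$.
\begin{enumerate}[(i)]
\item $\int_1^\infty(\rho(t)/t)^q\,\frac{dt}t<\infty$.
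\item The family $([\N]^k,\dK)_k$ embeds with compression $\rho$ into some $q$-AUC space.
\item Every separable metric space embeds with compression $\rho$ into $Y_q$.
\end{enumerate}
\end{TD}

In particular, the $1$-AUC space $Y_1$ fails $\Q_p$ for all $p>1$. Condition (i) is familiar from R.~Tessera's work on embeddings of groups and trees into $L_q$ \cite{Tessera}. For targets that are merely AUC, we treat only power type moduli and large distances. We have not tried to optimize the numerical constants.

\section{Preliminaries}\label{s:prel}

Banach spaces are real, $t_+=\max(t,0)$, and $c_0^+$ is the positive cone of $c_0$. We fix a free ultrafilter $\cU$ on $\N$. We will use the fact that an iterated limit along $\cU$ in finitely many variables is itself a limit along an ultrafilter.

\subsection{Moduli of maps}
For a map $f$ from a metric space $M$ into a Banach space, put
\[
\rho_f(t)=\inf_{d(x,y)\ge t}\|f(x)-f(y)\|,\qquad
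\omega_f(t)=\sup_{d(x,y)\le t}\|f(x)-f(y)\|,
\]
with $\inf\emptyset=\infty$. The map is a \emph{coarse embedding} if $\omega_f$ is finite and $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\omega_f(t)\to0$ as $t\to0$ and $\rho_f(t)>0$ for $t>0$. A \emph{gauge} is a continuous, concave, nondecreasing function $\rho:[0,\infty)\to[0,\infty)$ with $\rho(0)=0$.

\subsection{The interlaced graphs}
For $\M\subset\N$, the $k$-element subsets of $\M$, written as increasing tuples, form the set $[\M]^k$. Distinct $\n,\m\in[\N]^k$ are adjacent if, possibly after exchanging them, $n_1\le m_1\le n_2\le\dots\le n_k\le m_k$. By \cite[Proposition~2.2]{LPP}, the graph distance is
\[
\dK(\n,\m)=\sup\big\{\big||\n\cap S|-|\m\cap S|\big|:S\text{ an interval of }\N\big\}.
\]
This formula is a metric on the countable set $[\N]^{<\omega}$ of all finite subsets of $\N$, which therefore contains all the graphs isometrically. Put $\sigma(\n)=\sum_{i=1}^k\mathbf 1_{[1,n_i]}\in c_0$ and, for $\n,\m\in[\N]^k$,
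\[
d_\infty(\n,\m)=\|\sigma(\n)-\sigma(\m)\|_\infty=\max_l\big||\n\cap[1,l]|-|\m\cap[1,l]|\big|.
\]
Then $d_\infty\le\dK\le2d_\infty$. For $1\le j\le k$, we call $(\n,\m)$ a \emph{$j$-split pair} if $n_i=m_i$ for $i\le k-j$ and $n_k<m_{k-j+1}$. Such a pair satisfies $\dK(\n,\m)=d_\infty(\n,\m)=j$, and $[\M]^k$ contains one whenever $\M$ is infinite.

Let $1<p\le\infty$. Following \cite{BLPP}, a Banach space $Y$ has \emph{property $\Q_p$} if there is a constant $C$ such that, for all $k$, every Lipschitz $f:[\N]^k\to Y$ satisfies $\diam f([\M]^k)\le Ck^{1/p}\omega_f(1)$ for some infinite $\M$. Property $\Q$ is $\Q_\infty$.

\subsection{Asymptotic uniform convexity}
For a Banach space $Y$, let
\[
\overline\delta_Y(t)=\inf_{\|x\|=1}\ \sup_E\ \inf_{y\in E,\ \|y\|=1}\|x+ty\|-1,
\]
where $E$ runs over the closed subspaces of finite codimension. If $Y=X^*$ and only weak$^*$ closed $E$ are allowed, we obtain $\overline\delta^*_X(t)$. The space $X^*$ is \emph{AUC$^*$} if $\overline\delta^*_X(t)>0$ for $t>0$, and \emph{$q$-AUC$^*$} if $\overline\delta^*_X(t)\ge ct^q$ on $[0,1]$ for some $c>0$. The terms \emph{AUC} and \emph{$q$-AUC} refer to $\overline\delta_Y$ in the same way. By convexity of the norm, $\overline\delta_Y(t)/t$ and $\overline\delta^*_X(t)/t$ are nondecreasing.

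\begin{definition}
A norm $N$ on $\R^2$ is \emph{admissible} if $N(a,b)=N(|a|,|b|)$ for all $a,b$, and
\[
N(1,0)=1,\qquad \kappa:=N(0,1)\le1,\qquad N(1,t)>1\ \text{ for }t>0.
\]
We say that $X^*$ is \emph{$N$-AUC$^*$} if $1+\overline\delta^*_X(t)\ge N(1,t)$ for all $t\ge0$. We define \emph{$N$-AUC} spaces likewise.
\end{definition}

An admissible norm is nondecreasing in $|a|$ and in $|b|$. The monotonicity of $\overline\delta^*_X(t)/t$ shows that $X^*$ is $q$-AUC$^*$ if and only if it is $N_{q,c}$-AUC$^*$ for some $c\in(0,1]$, where
\[
N_{q,c}(a,b)=(|a|^q+c|b|^q)^{1/q}.
\]
The same holds without the stars. More generally, any function $g:(0,1]\to(0,1]$ yields an admissible norm
\[
N_g(a,b)=\sup_{0<u\le1}\big((1-ug(u))|a|+g(u)|b|\big),
\]
for which
\begin{equation}\label{e:Ng}
N_g(1,t)-1=\sup_{0<u\le1}g(u)(t-u)\quad(t\ge0),\qquad N_g(0,1)=\sup g.
\end{equation}
If $X^*$ is infinite dimensional and AUC$^*$, take $g(u)=\overline\delta^*_X(u)/u$. Then $X^*$ is $N_g$-AUC$^*$, and $N_g(1,t)-1\ge\overline\delta^*_X(t/2)$ for $t\le2$. In this sense admissible norms describe all moduli.

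Suppose that $X^*$ is $N$-AUC$^*$, and that the bounded family $(y^*_\alpha)$ is weak$^*$ null along some ultrafilter. Then the distance from $y_\alpha^*$ to any weak$^*$ closed subspace of finite codimension tends to $0$. Hence
\begin{equation}\label{e:net}
\lim_\alpha\|x^*+y^*_\alpha\|\ge N\big(\|x^*\|,\lim_\alpha\|y^*_\alpha\|\big)\qquad(x^*\in X^*),
\end{equation}
where the case $x^*=0$ uses $\kappa\le1$. The same inequality holds for weakly null families in an $N$-AUC space.

\subsection{Szlenk index}
For a weak$^*$ compact set $K\subset X^*$, let $s_\eps(K)$ consist of the points of $K$ all of whose relative weak$^*$ neighborhoods have diameter at least $\eps$. The ordinal $\Sz(X,\eps)$ is the number of iterations of $s_\eps$ needed to reduce $B_{X^*}$ to the empty set, and $\Sz(X)=\sup_\eps\Sz(X,\eps)$. We need one standard estimate: if $X^*$ is $N$-AUC$^*$, then
\begin{equation}\label{e:sz}
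\Sz(X,\eps)\le1+1/\eta,\qquad\text{where }\eta=N(1,\eps/2)-1.
\end{equation}
Indeed, let $r\le1$ and $x^*\in s_\eps(rB_{X^*})$. Then $x^*$ is a weak$^*$ limit of points $x^*+y^*_\alpha\in rB_{X^*}$ with $\lim\|y^*_\alpha\|\ge\eps/2$. So \eqref{e:net} gives $r\ge N(\|x^*\|,\eps/2)\ge\|x^*\|+\eta$, and each derivation reduces the radius by $\eta$. In particular $\Sz(X)\le\omega$.

\subsection{The sequence norm attached to a modulus}
Iterated norms on $\R^2$ were used by Kalton \cite{Kalton2013} to express asymptotic estimates. To obtain matching upper and lower bounds, we iterate in every possible order. Fix an admissible $N$. For finite real sequences define $[a_1]=|a_1|$ and
\[
[a_1,\dots,a_k]=\max_{1\le j<k}N\big([a_1,\dots,a_j],[a_{j+1},\dots,a_k]\big).
\]
Thus $[a]$ is the largest value obtained by bracketing $a$ completely and evaluating each bracket with $N$. Put
\[
\|(a_1,\dots,a_k)\|_N=\kappa^{-1}[0,a_1,\dots,a_k].
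\]
For $N=N_{q,c}$, a bracketing of $(0,a_1,\dots,a_k)$ has value $(\sum c^{r_i}|a_i|^q)^{1/q}$ with all $r_i\ge1$, and bracketing from the left gives $r_i=1$ for all $i$. So in this case $\|a\|_N=\|a\|_q$.

\begin{lemma}\label{l:seq}
The following hold.
\begin{enumerate}[(i)]
\item On each $\R^k$, $\|\cdot\|_N$ is a norm which is nondecreasing in every $|a_i|$. It does not change when zeros are inserted, and $\|a\|_\infty\le\|a\|_N\le\|a\|_1$.
\item We have $\kappa\|a\|_N\le[a]$. The concatenation of $a$ and $b$ satisfies $\|(a,b)\|_N\ge N(\|a\|_N,\|b\|_N)$.
\item Replacing a nonnegative entry by consecutive nonnegative entries with the same sum does not increase $\|\cdot\|_N$.
\item Let $b_1\ge\dots\ge b_k\ge0$ and $a_1,\dots,a_k\ge0$ satisfy $\sum_{i\le j}b_i\le\sum_{i\le j}a_i$ for all $j\le k$. Then $\|(b_k,\dots,b_1)\|_N\le4\|(a_k,\dots,a_1)\|_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
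Each bracketing defines a norm which is nondecreasing in every $|a_i|$. Since $N(0,t)\le N(t,0)=|t|$, erasing a zero from a bracketing does not decrease its value. So inserting a zero does not increase $[a]$. If the zero is not inserted in the first place, it can be bracketed with its left neighbor, and then $[a]$ is unchanged. Together with $\|(1)\|_N=1$, this gives (i) and the first part of (ii). The second part follows from
\[
[0,a,b]\ge N([0,a],[b])\ge N([0,a],[0,b]).
\]
In (iii), the new sequence is a convex combination of sequences obtained from the old one by inserting zeros.

For (iv), put $c_i=2a_i$ if $2a_i\ge b_i$, and $c_i=0$ otherwise. Let $B_j$ and $C_j$ be the partial sums of $(b_i)$ and $(c_i)$, with $B_0=C_0=0$. Since $c_i\ge2a_i-b_i$, we have $C_j\ge B_j$. So for each $j$ with $b_j>0$ there is a unique $i=i(j)\le j$ with $C_{i-1}\le B_{j-1}<C_i$. For this index $c_i>0$, and hence $b_j\le b_i\le c_i$. The map $j\mapsto i(j)$ is nondecreasing. If $\{j_0,\dots,j_1\}$ is its fiber over $i$, then
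\[
b_{j_0}+\dots+b_{j_1}=(B_{j_1-1}-B_{j_0-1})+b_{j_1}\le2c_i\le4a_i.
\]
Now apply (iii) and (i).
\end{proof}

For a gauge $\rho$ and $s>0$, the numbers $\Delta_j(s)=\rho(js)-\rho((j-1)s)$ are nonincreasing in $j\ge1$. We set $\rho^N(0)=0$ and
\begin{equation}\label{e:rhoN}
\rho^N(s)=\sup_k\big\|(\Delta_k(s),\dots,\Delta_1(s))\big\|_N\in[0,\infty].
\end{equation}
For $N=N_{q,c}$ this is simply $(\sum_j\Delta_j(s)^q)^{1/q}$.

\section{Concentration at all scales}

The decomposition of $f$ along a weak$^*$ null tree in the next proof comes from \cite{LPP,BLPP}. For power type moduli, the $\ell_q$ bound on its increments is also found in the proof of \cite[Theorem~3.3]{BLPP}. What we add is the use of all bracketings, and of all values of $j$ rather than only $j=k$.

\begin{theorem}\label{t:conc}
Let $X^*$ be $N$-AUC$^*$ and let $f:([\N]^k,\dK)\to X^*$ be Lipschitz. There are $a_1,\dots,a_k\ge0$ with
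\[
\kappa\|(a_k,\dots,a_1)\|_N\le\omega_f(1)
\]
and with the following property. For every $\eps>0$ there is an infinite $\M\subset\N$ such that
\[
\|f(\n)-f(\m)\|\le2(a_1+\dots+a_j)+\eps
\]
whenever $1\le j\le k$ and $\n,\m\in[\M]^k$ have the same first $k-j$ entries.
\end{theorem}

\begin{proof}
All limits are taken along $\cU$. Since $f$ is bounded, we can extend it to shorter tuples by downward induction, setting $f(\n)=w^*\text{-}\lim_tf(\n,t)$. For $1\le i\le k$ put
\begin{align*}
x^*(n_1,\dots,n_i)&=f(n_1,\dots,n_i)-f(n_1,\dots,n_{i-1}),\\
K_i&=\lim_{n_1}\cdots\lim_{n_i}\|x^*(n_1,\dots,n_i)\|,
\end{align*}
and let $a_j=K_{k+1-j}$.

For $l_1<\dots<l_{2k}$ define
\[
y_{2i-1}=x^*(l_1,l_3,\dots,l_{2i-1}),\qquad y_{2i}=-x^*(l_2,l_4,\dots,l_{2i}).
\]
The vector $y_r$ depends only on $l_1,\dots,l_r$, and its weak$^*$ limit in $l_r$ is $0$. For $r\le s$ let
\[
L(r,s)=\lim_{l_1}\cdots\lim_{l_{2k}}\|y_r+\dots+y_s\|.
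\]
Let $r\le j<s$ and fix $l_1,\dots,l_j$. The iterated weak$^*$ limit of $y_{j+1}+\dots+y_s$ in the remaining variables is $0$. We apply \eqref{e:net} and then take limits in the first $j$ variables, which gives
\[
L(r,s)\ge N\big(L(r,j),L(j+1,s)\big).
\]
Induction on $s-r$ shows that $L(r,s)\ge[L(r,r),\dots,L(s,s)]$. Therefore
\[
L(1,2k)\ge[K_1,K_1,\dots,K_k,K_k]\ge[0,K_1,\dots,0,K_k]=\kappa\|(K_1,\dots,K_k)\|_N.
\]
On the other hand, $y_1+\dots+y_{2k}$ is the difference of the values of $f$ at two adjacent vertices. So $L(1,2k)\le\omega_f(1)$, which proves the first assertion.

For $0\le r\le i\le k$ with $i\ge1$, let
\[
h_i(n_1,\dots,n_r)=\lim_{n_{r+1}}\cdots\lim_{n_i}\|x^*(n_1,\dots,n_i)\|,
\]
so that $h_i(\emptyset)=K_i$. We choose the elements of $\M$ in increasing order, keeping $h_i(\n)<K_i+\eps/(2k)$ for all $i$ and all tuples $\n$ of at most $i$ chosen elements. At each step this imposes finitely many conditions on the next element, and each holds on a member of $\cU$. In the end $\|x^*(\n)\|<K_i+\eps/(2k)$ for all $\n\in[\M]^i$. If $\n,\m\in[\M]^k$ share their first $k-j$ entries, then $f(\n)-f(\m)$ involves only the increments of levels $i>k-j$. The triangle inequality finishes the proof.
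\end{proof}

For $N=N_{q,c}$ and $j=k$, H\"older's inequality gives back property $\Q_p$. Hardy's inequality gives more.

\begin{corollary}\label{c:hardy}
Let $1<q<\infty$. If $([\N]^k,\dK)_k$ embeds with compression $\rho$ into a $q$-AUC$^*$ dual, then $\int_1^\infty(\rho(t)/t)^q\,dt<\infty$.
\end{corollary}

\begin{proof}
Say the dual is $N_{q,c}$-AUC$^*$, and the embeddings $f_k$ satisfy $\omega_{f_k}(1)\le L$. Apply Theorem~\ref{t:conc} to $f_k$, test it on $j$-split pairs, and let $\eps\to0$. We get $\rho(j)\le2(a_1+\dots+a_j)$ for $j\le k$, where $c\sum a_i^q\le L^q$. With $p=q/(q-1)$, Hardy's inequality \cite[Theorem~326]{HLP} yields
\[
\sum_{j=1}^k\Big(\frac{\rho(j)}j\Big)^q\le2^q\sum_{j=1}^k\Big(\frac{a_1+\dots+a_j}j\Big)^q\le(2p)^q\sum_{i=1}^ka_i^q\le\frac{(2pL)^q}c.
\]
This holds for all $k$. As $\rho$ is nondecreasing, the integral converges.
\end{proof}

\begin{corollary}\label{c:lower}
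Let $X^*$ be $N$-AUC$^*$ and let $\rho$ be a gauge. If $F:c_0\to X^*$ satisfies $\rho_F\ge\rho$, then $\omega_F\ge\frac\kappa8\rho^N$.
\end{corollary}

\begin{proof}
Fix $k$, and fix $s>0$ with $\omega_F(s)<\infty$. The map $f(\n)=F(s\sigma(\n))$ on $[\N]^k$ satisfies $\omega_f(1)\le\omega_F(s)$. Testing Theorem~\ref{t:conc} on $j$-split pairs gives
\[
\Delta_1(s)+\dots+\Delta_j(s)=\rho(js)\le2(a_1+\dots+a_j)\qquad(j\le k).
\]
By Lemma~\ref{l:seq}(iv),
\[
\|(\Delta_k(s),\dots,\Delta_1(s))\|_N\le8\|(a_k,\dots,a_1)\|_N\le8\omega_F(s)/\kappa.\qedhere
\]
\end{proof}

\section{Optimality}

We now build a dual space in which the bounds of the previous section are attained. We identify $\ell_\infty^n$ with the span of the first $n$ unit vectors of $c_0$. For an admissible $N$, let $Z_N$ be the space of all sequences $z=(z_n)_{n\ge0}$ with $z_0=0$ and $z_n\in\ell_\infty^n$ such that
\[
\|z\|=\sup_{0\le n_0<\dots<n_r}\Big\|\big(\|z_{n_1}-z_{n_0}\|_\infty,\dots,\|z_{n_r}-z_{n_{r-1}}\|_\infty\big)\Big\|_N<\infty.
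\]
Note that $\|z_n\|_\infty\le\|z\|$ for all $n$. We write $Z_q$ when $N=N_{q,1}$, in which case the norm is the $q$-variation. This is a variant of S.~Bellenot's $J$-sum construction \cite{Bellenot}: the space $Z_2$ corresponds to the bidual of the $J$-sum of the spaces $\ell_\infty^n$.

\begin{proposition}\label{p:Z}
The space $Z_N$ is isometric to a separable $N$-AUC$^*$ dual space.
\end{proposition}

\begin{proof}
The unit ball of $Z_N$ is compact for the product topology $\tau$ of $\prod_n\ell_\infty^n$. The Dixmier--Ng theorem \cite{Ng} states that a normed space whose ball is compact for a Hausdorff locally convex topology $\tau$ is isometrically the dual of the space $X$ of linear functionals that are $\tau$-continuous on the ball. So $Z_N=X^*$, and the maps $z\mapsto z_n$ are weak$^*$ continuous.

For $n\ge1$ define $(P_nz)_m=z_{\min(m,n)}$. Then $P_n$ is a finite rank projection with weak$^*$ closed kernel, and $\|P_nz\|$ increases to $\|z\|$. Let $x\in P_nZ_N$ and $y\in\ker P_n$. The norm of $x$ can be computed with indices ending at $n$, and the norm of $y$ with indices starting at $n$. Concatenating the two lists and using Lemma~\ref{l:seq}(ii), we get
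\begin{equation}\label{e:block}
\|x+y\|\ge N(\|x\|,\|y\|).
\end{equation}
In particular $\|z\|\ge N(\|z\|,\limsup_n\|z-P_nz\|)$ for every $z$. Since $N(1,t)>1$ for $t>0$, it follows that $P_nz\to z$. So $Z_N$ is separable.

Finally, let $\|z\|=1$, and let $y\in\ker P_n$ have norm one. By \eqref{e:block},
\[
\|z+ty\|\ge N(\|P_nz\|,t)-\|z-P_nz\|,
\]
and the right side tends to $N(1,t)$ as $n\to\infty$.
\end{proof}

We need Aharoni's theorem in a form where points are separated by a coordinate that vanishes at one of them. The construction follows the method of P.~Assouad \cite{Assouad}.

\begin{lemma}\label{l:assouad}
Every separable metric space $M$ admits a $12$-Lipschitz map $u=(u_i)_i:M\to c_0^+$ with the following property. For all $x\ne y$, possibly after exchanging $x$ and $y$, there is $i$ with $u_i(x)\ge d(x,y)$ and $u_i(y)=0$.
\end{lemma}

\begin{proof}
Let $(o_i)_{i\ge1}$ be dense in $M$. For $h\in\{2^l:l\in\mathbb Z\}$ and $i\ge2$ put
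\[
u_{h,i}(x)=12\Big(\min\big\{2h-d(x,o_i),\ d(x,\{o_1,\dots,o_{i-1}\})-h/2\big\}\Big)_+.
\]
This function is $12$-Lipschitz and at most $24h$. For fixed $x$, it vanishes if $h\ge2d(x,o_1)$. For fixed $x$ and $h$, it vanishes for all large $i$. So, after enumerating the pairs $(h,i)$, we obtain a map into $c_0^+$.

Given $x\ne y$, choose $h$ with $3h\le d(x,y)<6h$. We may assume that $d(x,o_1)>h$. Let $i\ge2$ be the least index with $d(x,o_i)\le h$. Then $u_{h,i}(x)\ge6h$. Also $d(y,o_i)\ge2h$, so $u_{h,i}(y)=0$.
\end{proof}

Fix a gauge $\rho$. For $u\in c_0^+$ and $n\ge0$ define
\[
t_n(u)=\sup_{i>n}u_i,\qquad
T(u)_n=\Big(\big(\rho(u_i)-\rho(t_n(u))\big)_+\Big)_{i\ge1}.
\]
Then $T(u)_0=0$ and $T(u)_n\in\ell_\infty^n$. In words, all coordinates of $(\rho(u_i))_i$ are lowered together until those after the $n$-th have disappeared. Lowering all coordinates at once is also the mechanism of Sar\i's retractions of the integer grid of $c_0$ \cite{Sari}. The next lemma is the key estimate.

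\begin{lemma}\label{l:key}
The map $T$ sends $c_0^+$ into $Z_N$. If $s>0$ and $\|u-v\|_\infty\le s$, then
\[
\sup_i|\rho(u_i)-\rho(v_i)|\le\|T(u)-T(v)\|\le6\rho^N(s).
\]
\end{lemma}

\begin{proof}
For $n<m$ we have $\|T(u)_m-T(u)_n\|_\infty\le\rho(t_n(u))-\rho(t_m(u))$. Hence $\|T(u)\|\le\rho(\|u\|_\infty)$. Since $t_n(u)\to0$, the $i$-th coordinate of $T(u)_n$ tends to $\rho(u_i)$. This gives the lower estimate.

Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,t])=\rho(t)$, and write $\Delta_l=\Delta_l(s)$. The measure $\nu$ has a nonincreasing density. Therefore, for $l,m\in\N$ and every Borel set $A\subset[(l-1)s,\infty)$ of Lebesgue measure at most $ms$,
\begin{equation}\label{e:nu}
\nu(A)\le m\Delta_l.
\end{equation}
Put $z=T(u)-T(v)$ and fix $n_0<\dots<n_r$. Let
\[
b_j=\|z_{n_j}-z_{n_{j-1}}\|_\infty,\qquad\alpha_j=t_{n_j}(u),\qquad\beta_j=t_{n_j}(v).
\]
The sequences $(\alpha_j)$ and $(\beta_j)$ are nonincreasing, and $|\alpha_j-\beta_j|\le s$. For $1\le j\le r$ let $l(j)\in\N$ be defined by
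\[
(l(j)-1)s\le\min(\alpha_j,\beta_j)<l(j)s.
\]
Then $l(j)$ is nonincreasing in $j$.

The $i$-th coordinate of $z_{n_j}-z_{n_{j-1}}$ equals
\[
\nu\big([\alpha_j,\alpha_{j-1}]\cap[0,u_i]\big)-\nu\big([\beta_j,\beta_{j-1}]\cap[0,v_i]\big).
\]
Both sets lie in $[(l(j)-1)s,\infty)$. Their symmetric difference is covered by three intervals of length at most $s$, namely those between $\alpha_j$ and $\beta_j$, between $\alpha_{j-1}$ and $\beta_{j-1}$, and between $u_i$ and $v_i$. So we have two bounds, the first by \eqref{e:nu}:
\begin{equation}\label{e:two}
b_j\le3\Delta_{l(j)},\qquad b_j\le\nu([\alpha_j,\alpha_{j-1}])+\nu([\beta_j,\beta_{j-1}]).
\end{equation}

Let $\{j_0,\dots,j_1\}$ be a nonempty level set $\{j:l(j)=l\}$. We use the first bound in \eqref{e:two} for $j_0$, and the second for the other indices. This gives
\[
\sum_{j=j_0}^{j_1}b_j\le3\Delta_l+\nu([\alpha_{j_1},\alpha_{j_0}])+\nu([\beta_{j_1},\beta_{j_0}])\le6\Delta_l,
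\]
because one of the last two intervals lies in $[(l-1)s,ls]$ and the other in $[(l-1)s,(l+1)s]$. The level sets are consecutive and occur in decreasing order of $l$. By Lemma~\ref{l:seq}(i) and (iii),
\[
\|(b_1,\dots,b_r)\|_N\le6\|(\Delta_{l(1)},\dots,\Delta_2,\Delta_1)\|_N\le6\rho^N(s).\qedhere
\]
\end{proof}

\begin{theorem}\label{t:general}
Let $N$ be an admissible norm on $\R^2$. There is a separable $N$-AUC$^*$ dual space $Z_N$ such that the following hold for every gauge $\rho$.
\begin{enumerate}[(i)]
\item If $X^*$ is $N$-AUC$^*$ and $F:c_0\to X^*$ satisfies $\rho_F\ge\rho$, then $\omega_F\ge\frac18N(0,1)\,\rho^N$.
\item Every separable metric space $M$ admits a map $F:M\to Z_N$ with $\rho_F\ge\rho$ and $\omega_F\le72\rho^N$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Proposition~\ref{p:Z} and Corollary~\ref{c:lower}, only (ii) remains. Let $F=T\circ u$, with $u$ from Lemma~\ref{l:assouad}. If $u_i(x)\ge d(x,y)$ and $u_i(y)=0$, then Lemma~\ref{l:key} gives $\|F(x)-F(y)\|\ge\rho(d(x,y))$. So $\rho_F\ge\rho$. The same lemma gives $\omega_F(s)\le6\rho^N(12s)$. Finally, $\Delta_l(12s)$ is a sum of twelve terms $\Delta_j(s)$ with $j\ge l$. Hence $\Delta_l(12s)\le12\Delta_l(s)$, and $\rho^N(12s)\le12\rho^N(s)$.
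\end{proof}

For the rest of this section, let $1<q<\infty$, $p=q/(q-1)$ and $N=N_{q,1}$. If a gauge is written as $\rho(t)=\int_0^th$, then H\"older's inequality on each interval $[(j-1)s,js]$ gives
\begin{equation}\label{e:holder}
\rho^N(s)\le s^{1/p}\|h\|_{L_q(0,\infty)}.
\end{equation}

\begin{theorem}\label{t:power}
Let $1<q<\infty$. There is a separable $q$-AUC$^*$ dual space $Z_q$ such that the following are equivalent for every nondecreasing $\rho:[1,\infty)\to[0,\infty)$.
\begin{enumerate}[(i)]
\item $\int_1^\infty(\rho(t)/t)^q\,dt<\infty$.
\item The family $([\N]^k,\dK)_k$ embeds with compression $\rho$ into some $q$-AUC$^*$ dual space.
\item Every separable metric space embeds with compression $\rho$ into $Z_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying (iii) to $([\N]^{<\omega},\dK)$ gives (ii), and (ii) implies (i) by Corollary~\ref{c:hardy}. Assume (i), and put
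\[
h(t)=\int_{\max(t,1)}^\infty\frac{\rho(r)}{r^2}\,dr.
\]
The dual form of Hardy's inequality \cite[Theorem~328]{HLP} gives
\[
\int_0^\infty h(t)^q\,dt\le q^q\int_1^\infty(\rho(t)/t)^q\,dt<\infty.
\]
Since $h$ is nonincreasing, $\tilde\rho(t)=\int_0^th$ is a gauge. For $t\ge1$ we have $\tilde\rho(t)\ge th(t)\ge\rho(t)$. By Theorem~\ref{t:general} and \eqref{e:holder}, every separable metric space admits a map $F$ into $Z_q$ with
\[
\tilde\rho(d(x,y))\le\|F(x)-F(y)\|\le72\|h\|_{L_q}\,d(x,y)^{1/p}.
\]
This proves (iii), with a map that is moreover H\"older continuous.
\end{proof}

\begin{corollary}\label{c:snow}
Let $1<q<\infty$ and let $p$ be its conjugate exponent.
\begin{enumerate}[(i)]
\item If $0<\alpha<1/p$, then $(M,d^\alpha)$ Lipschitz embeds into $Z_q$ for every separable metric space $(M,d)$. If $1/p\le\alpha\le1$, then $(c_0,\|\cdot\|^\alpha)$ Lipschitz embeds into no $q$-AUC$^*$ dual.
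\item The optimal distortion of a Lipschitz embedding of $([\N]^k,\dK)$ into $Z_q$ lies between $\frac12k^{1/q}$ and $72k^{1/q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\rho(t)=t^\alpha$ and any $N=N_{q,c}$ we have $\rho^N(s)=s^\alpha\|(j^\alpha-(j-1)^\alpha)_j\|_q$. This is finite exactly when $\alpha<1/p$. So (i) follows from Theorem~\ref{t:general}.

For the upper bound in (ii), use $\rho(t)=\min(t,k)$ and \eqref{e:holder}, noting that the nonzero distances in the graph lie in $[1,k]$. Conversely, if $f:[\N]^k\to Z_q$ does not decrease distances, then Theorem~\ref{t:conc} gives $k\le2(a_1+\dots+a_k)\le2k^{1/p}\omega_f(1)$.
\end{proof}

\section{Universal duals and Szlenk indices}

For every modulus there is a dichotomy between property $\Q$ and universality. Let $\lambda(n)=\|(1,\dots,1)\|_N$, with $n$ entries. By Lemma~\ref{l:seq}(i), $\lambda$ is nondecreasing and subadditive. So we may define
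\[
\theta_N=\lim_n\frac{\lambda(n)}n=\inf_n\frac{\lambda(n)}n.
\]

\begin{proposition}\label{p:dichotomy}
If $\theta_N>0$, then every $N$-AUC$^*$ dual has property $\Q$. If $\theta_N=0$, then every separable metric space admits a map into $Z_N$ which is both a coarse and a uniform embedding.
\end{proposition}

\begin{proof}
Let $a$ be a nonzero finite sequence with nonnegative entries, and let $\eta>0$ be small. Split each entry into pieces of size $\eta$ and a remainder. Lemma~\ref{l:seq} gives $\|a\|_N\ge\eta\lambda(\sum_i\lfloor a_i/\eta\rfloor)$. Letting $\eta\to0$, we obtain $\|a\|_N\ge\theta_N\|a\|_1$. If $\theta_N>0$, property $\Q$ now follows from Theorem~\ref{t:conc} with $j=k$.

Suppose that $\theta_N=0$. For $m\ge1$ choose $R_m\in\N$ with $\lambda(R_m)\le2^{-m}R_m$. Then $R_m\ge2^m$, so
\[
\rho(t)=\sum_{m\ge1}\min(1,t/R_m)
\]
is an unbounded gauge which is positive on $(0,\infty)$. The triangle inequality gives
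\[
\rho^N(s)\le\sum_{m\ge1}\frac s{R_m}\,\lambda\big(\lceil R_m/s\rceil\big).
\]
Since $\lambda(\lceil R_m/s\rceil)\le\lceil1/s\rceil\lambda(R_m)$, the $m$-th term is at most $(1+s)2^{-m}$. Since $\theta_N=0$, it tends to $0$ as $s\to0$. So $\rho^N$ is finite and tends to $0$ at $0$. Now apply Theorem~\ref{t:general}(ii).
\end{proof}

\begin{lemma}\label{l:theta}
If $\kappa<1$ and $N(1,t)=1+o(t)$ as $t\to0$, then $\theta_N=0$.
\end{lemma}

\begin{proof}
Let $\gamma(n)=[1,\dots,1]$, with $n$ entries. Inserting zeros does not increase $[\,\cdot\,]$, so $\gamma$ is subadditive and $\tau=\lim_n\gamma(n)/n$ exists. Since $\kappa\lambda\le\gamma$, it is enough to show that $\tau=0$.

Suppose that $\tau>0$. Fix $\tau'\in(\kappa\tau,\tau)$, and fix $L$ such that $\kappa\gamma(l)\le\tau'l$ for $l\ge L$. For each $n\ge2$ there is $l\in\{1,\dots,n-1\}$ with $\gamma(n)=N(\gamma(n-l),\gamma(l))$. We claim that
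\[
\gamma(n)\le\gamma(n-l)+\tau'l
\]
if $n$ is large enough. For $l\ge L$ this is the triangle inequality for $N$. For $l<L$ it holds because $\gamma(l)\le L$, $\gamma(n-l)\to\infty$, and $N(A,L)-A\to0$ as $A\to\infty$. By induction, $\gamma(n)-\tau'n$ is bounded above. This contradicts $\tau'<\tau$.
\end{proof}

\begin{theorem}\label{t:szlenk}
Let $\psi:(0,\infty)\to(0,\infty)$ satisfy $\lim_{\eps\to0}\psi(\eps)=\infty$. There is a Banach space $X$ with separable dual such that $\Sz(X,\eps)\le\psi(\eps)/\eps$ for all small $\eps$, and every separable metric space admits a map into $X^*$ which is both a coarse and a uniform embedding.
\end{theorem}

\begin{proof}
Let $g(u)=\min(1/2,8/\psi(4u))$ and $N=N_g$. Let $X$ be the predual of $Z_N$ given by Proposition~\ref{p:Z}. By \eqref{e:Ng}, we have $\kappa\le1/2$ and $N(1,t)-1\le t\sup_{u<t}g(u)=o(t)$. So Lemma~\ref{l:theta} and Proposition~\ref{p:dichotomy} provide the embeddings. For small $\eps$, \eqref{e:Ng} also gives
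\[
1\ge N(1,\eps/2)-1\ge\frac\eps4\,g(\eps/4)=\frac{2\eps}{\psi(\eps)}.
\]
By \eqref{e:sz}, $\Sz(X,\eps)\le\psi(\eps)/\eps$.
\end{proof}

\section{Embeddings into asymptotically uniformly convex spaces}

We turn to Problem~\ref{pb:2}. Some non-dual spaces with a strong asymptotic $\ell_1$ behavior do have property $\Q$ \cite{Suarez}. We show that a linear modulus of asymptotic convexity is not enough. The building block is a renorming of $\ell_1$ by a series of seminorms of Lipschitz free type, in which each term supplies the asymptotic convexity for the preceding one.

\begin{lemma}\label{l:block}
Let $A\subset[0,2]$ be a finite set containing $0$, and let $\Gamma$ be the set of finitely supported sequences with values in $A$. Denote the unit vectors of $\ell_1(\Gamma)$ by $\delta_u$. There is an equivalent norm on $\ell_1(\Gamma)$ with the following properties.
\begin{enumerate}[(i)]
\item $\|\delta_u-\delta_v\|\le2\|u-v\|_\infty$ for all $u,v\in\Gamma$.
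\item $\|\delta_u-\delta_v\|\ge1$ if $u_i=2$ and $v_i=0$ for some $i$.
\item For every finitely supported $\mu\in\ell_1(\Gamma)$ there is a closed subspace $E$ of finite codimension such that $\|\mu+\nu\|\ge\|\mu\|+\frac18\|\nu\|$ for all $\nu\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $r\ge0$ put $S_ru=((u_i-2^{-r})_+)_i$. Let $K_r$ be the set of all $\varphi:\Gamma\to[-1,1]$ such that
\begin{equation}\label{e:Kr}
|\varphi(u)-\varphi(v)|\le2^r\|S_ru-S_rv\|_\infty\qquad(u,v\in\Gamma).
\end{equation}
The sets $K_r$ increase with $r$. They are convex, symmetric, pointwise compact, and closed under maxima and minima. Define
\[
|\mu|_r=\max_{\varphi\in K_r}\langle\varphi,\mu\rangle,\qquad\|\mu\|=\sum_{r\ge0}4^{-r}|\mu|_r.
\]
Since $A$ is finite, $K_r$ is the whole unit ball of $\ell_\infty(\Gamma)$ for large $r$. So the new norm is equivalent to the usual one. Property (i) follows from $|\delta_u-\delta_v|_r\le2^r\|u-v\|_\infty$. For (ii), use the function $w\mapsto(w_i-1)_+$, which belongs to $K_0$.

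We prove (iii). Let $\Gamma_n$ be the finite set of those $u\in\Gamma$ that vanish after the $n$-th coordinate. Choose $n$ so that $\mu$ is supported in $\Gamma_n$. Let $\pi:\Gamma\to\Gamma_n$ be the coordinate projection, and put
\[
\tau_r(u)=2^r\sup_{i>n}(S_ru)_i=\big(2^r\sup_{i>n}u_i-1\big)_+.
\]
The function $\tau_r$ satisfies \eqref{e:Kr}. So $\chi_r=(1-\tau_r)_+$ belongs to $K_r$, and it equals $1$ on $\Gamma_n$. Choose $\varphi_r\in K_r$ with $\langle\varphi_r,\mu\rangle=|\mu|_r$. After replacing $\varphi_r$ by $\max(-\chi_r,\min(\varphi_r,\chi_r))$, we may assume that
\[
|\varphi_r|\le(1-\tau_r)_+.
\]

We claim that if $r\ge1$ and $\psi\in K_{r-1}$ vanishes on $\Gamma_n$, then $\varphi_r+\psi\in K_r$. Indeed, comparing $u$ with $\pi u$ gives
\[
|\psi|\le\tau_{r-1}\le(\tau_r-1)_+.
\]
So $\varphi_r+\psi$ equals $\varphi_r$ on $\{\tau_r\le1\}$ and $\psi$ on $\{\tau_r\ge1\}$. It therefore takes values in $[-1,1]$ and satisfies \eqref{e:Kr} on each of these two sets. If $\tau_r(u)<1<\tau_r(v)$, then
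\[
|\varphi_r(u)-\psi(v)|\le(1-\tau_r(u))+(\tau_r(v)-1)\le2^r\|S_ru-S_rv\|_\infty.
\]
This proves the claim.

Let $E$ consist of all $\nu\in\ell_1(\Gamma)$ such that
\[
\Big\langle\sum_{r\ge0}4^{-r}\varphi_r,\nu\Big\rangle=0\qquad\text{and}\qquad\sum_{u:\,\pi u=w}\nu(u)=0\quad\text{for all }w\in\Gamma_n.
\]
These are finitely many continuous linear conditions. Let $\nu\in E$. Choose $\xi_r\in K_r$ with $\langle\xi_r,\nu\rangle=|\nu|_r$, and put $\psi_r=\frac12(\xi_r-\xi_r\circ\pi)$. Then $\psi_r$ belongs to $K_r$, vanishes on $\Gamma_n$, and satisfies $\langle\psi_r,\nu\rangle=\frac12|\nu|_r$. By the claim,
\begin{align*}
\|\mu+\nu\|&\ge\langle\varphi_0,\mu+\nu\rangle+\sum_{r\ge1}4^{-r}\langle\varphi_r+\psi_{r-1},\mu+\nu\rangle\\
&=\|\mu\|+\frac12\sum_{r\ge1}4^{-r}|\nu|_{r-1}=\|\mu\|+\frac18\|\nu\|.\qedhere
\end{align*}
\end{proof}

The necessity of the integral condition below comes from the classical approximate midpoint method. We iterate it over all scales, as was done for countably branching diamonds in \cite{diamonds}.

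\begin{theorem}\label{t:auc}
Let $1\le q<\infty$. There is a separable $q$-AUC space $Y_q$ such that the following are equivalent for every nondecreasing $\rho:[1,\infty)\to[0,\infty)$.
\begin{enumerate}[(i)]
\item $\int_1^\infty(\rho(t)/t)^q\,\frac{dt}t<\infty$.
\item The family $([\N]^k,\dK)_k$ embeds with compression $\rho$ into some $q$-AUC space.
\item Every separable metric space embeds with compression $\rho$ into $Y_q$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $m\ge0$, let $V_m$ be the space given by Lemma~\ref{l:block} for $A=\{j2^{1-m}:j=0,\dots,2^m\}$. Put $Y_q=(\sum_mV_m)_{\ell_q}$. Let $\mu=(\mu_0,\dots,\mu_L,0,\dots)\in Y_q$, with each $\mu_m$ finitely supported. Let $E_m\subset V_m$ be associated with $\mu_m$ by Lemma~\ref{l:block}(iii). If $\nu\in Y_q$ and $\nu_m\in E_m$ for $m\le L$, then
\[
\|\mu+\nu\|^q\ge\sum_{m\le L}\big(\|\mu_m\|+\tfrac18\|\nu_m\|\big)^q+\sum_{m>L}\|\nu_m\|^q\ge\|\mu\|^q+8^{-q}\|\nu\|^q.
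\]
Such vectors $\mu$ are dense, so $Y_q$ is $q$-AUC. Since $\rho$ is nondecreasing, (i) is equivalent to
\[
D:=\Big(\sum_{m\ge0}\big(2^{-m}\rho(2^m)\big)^q\Big)^{1/q}<\infty.
\]

(i)$\Rightarrow$(iii). Let $u:M\to c_0^+$ be given by Lemma~\ref{l:assouad}. Define
\[
w^m(x)=\big(\min\{2,\,2^{1-m}\lfloor u_i(x)\rfloor\}\big)_i,\qquad
F(x)=\big(\rho(2^{m+1})(\delta_{w^m(x)}-\delta_0)\big)_{m\ge0}.
\]
We have $\|w^m(x)\|_\infty\le2^{1-m}\|u(x)\|_\infty$ and
\[
\|w^m(x)-w^m(y)\|_\infty\le2^{1-m}(12d(x,y)+1).
\]
By Lemma~\ref{l:block}(i), $F$ takes values in $Y_q$ and $\|F(x)-F(y)\|\le8D(12d(x,y)+1)$. Suppose that $2^m\le d(x,y)<2^{m+1}$ with $m\ge0$. Possibly after exchanging $x$ and $y$, there is $i$ with $w^m(x)_i=2$ and $w^m(y)_i=0$. By Lemma~\ref{l:block}(ii), $\|F(x)-F(y)\|\ge\rho(2^{m+1})\ge\rho(d(x,y))$.

(iii)$\Rightarrow$(ii). Apply (iii) to $([\N]^{<\omega},\dK)$.

(ii)$\Rightarrow$(i). Say the target is $N_{q,c}$-AUC. Fix $k$, let $f$ be the embedding of $[\N]^k$, and let $\Omega$ be its expansion modulus with respect to $d_\infty$. Since $\dK\le2d_\infty$, the number $\Omega(1)$ is bounded independently of $k$.

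Let $s\in\{1,\dots,k\}$ and $d_\infty(\n,\m)\le2s$. Put $l_0=\max(n_k,m_k)$ and
\[
G(l)=\big(\max\{|\n\cap[1,l]|,\,|\m\cap[1,l]|\}-s\big)_+\qquad(l\ge0).
\]
The function $G$ starts at $0$, has increments $0$ or $1$, and equals $k-s$ for $l\ge l_0$. So $G(l)=|\w\cap[1,l]|$ for some set $\w\subset[1,l_0]$ with $k-s$ elements. Moreover, $G(l)$ is within $s$ of both $|\n\cap[1,l]|$ and $|\m\cap[1,l]|$. It follows that the sets
\[
\w_i=\w\cup\{l_0+is+1,\dots,l_0+(i+1)s\}\in[\N]^k\qquad(i\in\N)
\]
are at $d_\infty$-distance at most $s$ from both $\n$ and $\m$. For $i<j$, the pair $(\w_i,\w_j)$ is $s$-split.

Put $x=\frac12(f(\m)-f(\n))$ and $y_{i,j}=\frac12(f(\w_i)-f(\w_j))$. For $i<j$ we have $\|y_{i,j}\|\ge\rho(s)/2$ and
\[
\|x+y_{i,j}\|\le\tfrac12\|f(\m)-f(\w_j)\|+\tfrac12\|f(\w_i)-f(\n)\|\le\Omega(s).
\]
The family $(y_{i,j})$ is bounded, and it is weakly null for the iterated limit $\lim_{i,\cU}\lim_{j,\cU}$. By the weak version of \eqref{e:net}, $\Omega(s)^q\ge\|x\|^q+c(\rho(s)/2)^q$. Taking the supremum over $\n,\m$ and dividing by $s^q$, we get
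\[
\Big(\frac{\Omega(s)}s\Big)^q\ge\Big(\frac{\Omega(2s)}{2s}\Big)^q+\frac c{2^q}\Big(\frac{\rho(s)}s\Big)^q.
\]
Summing over $s=2^m\le k$ gives $\sum_{2^m\le k}(2^{-m}\rho(2^m))^q\le2^q\Omega(1)^q/c$. Since $k$ is arbitrary, $D<\infty$.
\end{proof}

\begin{corollary}
The separable $1$-AUC space $Y_1$ coarsely contains every separable metric space, and it fails property $\Q_p$ for every $p\in(1,\infty]$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:auc} with $q=1$ and $\rho(t)=t/(2+\log t)^2$. Since $\rho$ is unbounded, the embeddings in (iii) are coarse. The resulting maps $f_k:[\N]^k\to Y_1$ have uniformly bounded Lipschitz constants. They satisfy $\diam f_k([\M]^k)\ge k/(2+\log k)^2$ for every infinite $\M$, which is incompatible with $\Q_p$ for any $p>1$.
\end{proof}

\end{document}
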